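\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\p}{\varpi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\lrc}[1]{\lceil #1 \rceil}
\newcommand{\mat}[1]{\left[ \begin{matrix} #1 \end{matrix} \right]}
\newcommand{\smat}[1]{\left[ \begin{smallmatrix} #1 \end{smallmatrix} \right]}

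\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Branching Rules for Supercuspidal Representations of $\SL_2(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a nonarchimedean local field of odd residual characteristic, with integer ring $\R$. We give a short proof of M.~Nevins' explicit, multiplicity-free decomposition of the supercuspidal representations of $\SL_2(k)$ under $\SL_2(\R)$. In depth zero and in positive depth alike, the components are detected by eigenvectors for one unipotent subgroup, and a count of the points on spheres in the Bruhat-Tits tree shows that none has been missed.
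\end{abstract}
\end{frontmatter}

\section{Introduction}

On a maximal compact subgroup, an irreducible smooth representation of a $p$-adic group breaks up into finite-dimensional pieces, and its branching rule is the list of these pieces. Complete lists are rare, because the representations of the compact subgroup are themselves understood only for small groups. They were found for $\PGL_2(k)$ by A.~Silberger \cite{Silberger}, and for $\GL_2(k)$ by W.~Casselman \cite{Casselman} and K.~Hansen \cite{Hansen}. For $\G=\SL_2(k)$ and $\K=\SL_2(\R)$, in odd residual characteristic, M.~Nevins treated the principal series in \cite{Nevins2005} and the supercuspidal representations in \cite{Nevins2013}, locating the components in J.~Shalika's classification \cite{Shalika}. She applied these rules to the local character expansion in \cite{Nevins2024}. More recently, E.~Tiwari \cite{Tiwari} obtained analogous rules for unramified $\mathrm{U}(1,1)$, and Z.~Karaganis and M.~Nevins \cite{KN} settled the depth-zero supercuspidal representations of $\SL_2(k)$ in residual characteristic two.

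The proof in \cite{Nevins2013} has two unrelated halves. In depth zero, it evaluates inner products of characters, which involve Gauss sums. In positive depth, for a representation induced from a subgroup $J$, it determines the double cosets $\K\backslash\G/J$, describes the intersections of $\K$ with the conjugates of $J$, and computes the depth and degree of every Mackey component. When the inducing representation is of Heisenberg type, it must also be decomposed on an abelian subquotient. The treatment in \cite{Tiwari} is divided in the same way.

Here we prove the branching rules of \cite[Theorems 5.3 and 6.2]{Nevins2013}, which are our Theorems~\ref{T:zero} and \ref{T:pos}, by a single argument that needs none of these calculations. It has two steps.

The first step finds the components. Each of Shalika's ramified representations is induced from a character of a product of three groups: a centralizer, a group of upper triangular matrices, and a group of lower unipotent matrices. A glance at valuations shows that the first two act by scalars on a suitable conjugate of the inducing representation. So only the third matters, and one eigenvector for it is enough (Proposition~\ref{P:criterion}). In depth zero this is a Whittaker vector for $\SL_2$ over the residue field. In positive depth any eigenvector will do, after it has been moved by a diagonal matrix.

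The second step shows that there are no other components. We group the Mackey components according to distance in the Bruhat-Tits tree. The degree of each group is the number of points on a sphere times a constant (Lemma~\ref{L:sphere}), and the first step has already accounted for all of it.

Several ingredients come from earlier work. The plan of intertwining with a Shalika representation and then comparing degrees is that of \cite{Nevins2013}, which was itself inspired by \cite{Hansen}; a comparison with representations built from nilpotent elements also drives \cite{KN}. Eigenvectors for unipotent subgroups inside an inducing type are the basis of the explicit Whittaker functions of C.~Bushnell and G.~Henniart \cite{BH} and of V.~Pa\v{s}k\={u}nas and S.~Stevens \cite{PS}. Grading by distance is a form of the Cartan decomposition, and M.~Gielen \cite{Gielen} counts vertices of the building to measure the growth of depth-zero representations. What we add is the reduction to one eigenvector, and the observation that it makes the individual Mackey components unnecessary to compute.

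From the representation theory of $\G$ we assume only the construction of the supercuspidal representations. The facts we need about Shalika's representations are proved below. We keep the notation of \cite{Nevins2013} where possible and quote the numbering of its June 2012 arXiv version. One summand is missing from a formula printed there, and we prove the corrected formula; see Remark~\ref{R:missing}.

Sections~\ref{S:notation} and \ref{S:reps} fix notation and recall the representations involved. The two steps are set up in Section~\ref{S:restriction}, and are applied to depth zero in Section~\ref{S:zero} and to positive depth in Section~\ref{S:pos}. Section~\ref{S:intertwining} shows that the same criterion identifies the components of large depth.

\section{Notation and Background}\label{S:notation}

\subsection{General conventions}

The field $k$ is nonarchimedean and local, of any characteristic, and its residue field $\kappa=\R/\PP$ has odd order $q$. Fix a uniformizer $\p$, with $\val(\p)=1$, and a nonsquare $\ep\in\R^\times$. For $n\geq1$ put $\U_n=1+\PP^n$. By Hensel's lemma, squaring is a bijection of $\U_n$. Let $\Psi$ be a character of $k$ that is trivial on $\PP$ but not on $\R$. Every smooth character of an open subgroup of $k$ has the form $c\mapsto\Psi(uc)$ for some $u\in k$.

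Let $Z=\{\pm I\}$. Write $B$ for the group of upper triangular matrices in $\K$, and $U$ for its unipotent subgroup. We use the matrices
$$
n(c)=\mat{1&0\\c&1},\quad h(a)=\mat{a&0\\0&a^{-1}},\quad X(u,v)=\mat{0&u\\v&0},
$$
$$
\eta=\mat{1&0\\0&\p},\quad \alpha=h(\p^{-1})=\p^{-1}\eta^2,\quad w=\mat{0&1\\-1&0}.
$$
Superscripts denote conjugation: $H^g=gHg^{-1}$, $X^g=gXg^{-1}$ and $\rho^g(x)=\rho(g^{-1}xg)$. We have $n(c)^{h(a)}=n(a^{-2}c)$ and, for $g=(g_{ij})\in\G$,
\begin{equation}\label{E:conj}
X(u,v)^g=\mat{g_{12}g_{22}v-g_{11}g_{21}u & g_{11}^2u-g_{12}^2v\\ g_{22}^2v-g_{21}^2u & g_{11}g_{21}u-g_{12}g_{22}v}.
\end{equation}
For a matrix $X$, define the function $\Psi_X(g)=\Psi(\Tr(X(g-I)))$. Then $(\Psi_X)^g=\Psi_{X^g}$, and
$$
\Psi_{X(u,v)}(g)=\Psi(ug_{21}+vg_{12}).
$$
A subgroup \emph{acts by} a character $\chi$ on a representation if each of its elements $g$ acts as the scalar $\chi(g)$.

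\subsection{The tree and the filtration subgroups}

The building of $\G$ is a tree in which every vertex has $q+1$ neighbours, and $\GL_2(k)$ acts on it by isometries \cite[Ch.~II]{Serre}. Give the edges length one. Identify the apartment of the diagonal torus with $\mathbb{R}$ in such a way that $\K$ fixes $0$ and $\eta\cdot x=x+1$; then $\alpha\cdot x=x+2$ and $w\cdot x=-x$. The $\G$-orbits of $0$, $1$ and $\frac12$ consist, respectively, of the vertices at even distance from $0$, the vertices at odd distance, and the midpoints of edges.

Write $\G_x=\G_{x,0}$ for the stabilizer of $x\in\mathbb{R}$. Thus $\G_d=\K^{\eta^d}$ for $d\in\Z$, and $\I=\G_{1/2}$ is the group of $g\in\K$ with $g_{21}\in\PP$. For $i>0$, the Moy-Prasad subgroup $\G_{x,i}$ \cite{MP94} consists of the $g\in\G$ with
\begin{equation}\label{E:MP}
\val(g_{11}-1),\ \val(g_{22}-1)\geq i,\qquad \val(g_{12})\geq i-x,\qquad \val(g_{21})\geq i+x.
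\end{equation}
Strict inequalities define $\G_{x,i+}$, for $i\geq0$. These groups are normal in $\G_x$, and conjugation by $g\in\GL_2(k)$ carries the filtration at $x$ to the filtration at $g\cdot x$. Put $\K_n=\G_{0,n}$. The \emph{depth} of an irreducible representation of $\K$ is the least integer $d\geq0$ such that $\K_{d+1}$ acts trivially.

\subsection{Anisotropic tori}

Up to conjugacy, an anisotropic maximal torus $\T$ of $\G$ is the centralizer of $X_\T=X(\gamma_1,\gamma_2)$ for one of the following pairs. It fixes the point $y=\frac12\val(\gamma_2/\gamma_1)$.
\begin{itemize}
\item \emph{Unramified tori}: $(1,\ep)$, with $y=0$, and $(\p^{-1},\ep\p)$, with $y=1$.
\item \emph{Ramified tori}: $(1,\p)$, $(\ep,\ep^{-1}\p)$, $(1,\ep\p)$ and $(\ep,\p)$, with $y=\frac12$.
\end{itemize}
Put $\T_i=\T\cap\G_{y,i}$ and $\T_{i+}=\T\cap\G_{y,i+}$. Table~\ref{Table:orders} lists the orders of the successive quotients. For $i=0$, the group $\G_y/\G_{y,0+}$ is $\SL_2(\kappa)$ or $\kappa^\times$, and the image of $\T$ is a nonsplit torus or $\{\pm1\}$. For $i>0$ the quotients are isomorphic to those of the Lie algebras. So each of the three coordinates of $\mathfrak{sl}_2(k)$ contributes a factor $q$ when its bound in \eqref{E:MP} is an integer, and the line $kX_\T$ does so when $i-y\in\Z$.

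\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ll|ccc|}
\hline
&& $i=0$ & $i=1,2,\dots$ & $i=\frac12,\frac32,\dots$\\ \hline
$\T$ unramified & $[\G_{y,i}:\G_{y,i+}]$ & $q(q^2-1)$ & $q^3$ & $1$\\
& $[\T_i:\T_{i+}]$ & $q+1$ & $q$ & $1$\\ \hline
$\T$ ramified & $[\G_{y,i}:\G_{y,i+}]$ & $q-1$ & $q$ & $q^2$\\
& $[\T_i:\T_{i+}]$ & $2$ & $1$ & $q$\\ \hline
\end{tabular}
\caption{Orders of the filtration quotients. They are trivial for all other $i$.}\label{Table:orders}
\end{center}
\end{table}

\section{Supercuspidal representations of $\SL_2(k)$}\label{S:reps}

\subsection{Depth-zero supercuspidal representations}\label{SS:zero}

We recall the cuspidal representations of $\SL_2(\kappa)$ from \cite[Ch.~15]{DM}. A nontrivial character $\omega$ of the nonsplit torus gives a representation $\sigma(\omega)$ of degree $q-1$, which is irreducible if $\omega^2\neq1$. For the quadratic character $\omega_0$ we have $\sigma(\omega_0)=\sigma_0^+\oplus\sigma_0^-$, where the summands are irreducible of degree $\frac12(q-1)$ and have the same central character $\theta_0$.

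The trace of $\sigma(\omega)$ on a nontrivial unipotent element is $-1$. Hence every nontrivial character $n(c)\mapsto\Psi(xc)$ of the lower unipotent subgroup occurs in $\sigma(\omega)$ exactly once. In a subrepresentation, the set of $x$ that occur is stable under multiplication by squares, by conjugation with $h(a)$. So $\sigma_0^+$ and $\sigma_0^-$ receive one square class each. We label them as in \cite{Nevins2013}:
\begin{equation}\label{E:label}
\sigma_0^\pm \text{ contains } n(c)\mapsto\Psi(x_\pm c),\qquad\text{where } x_+=-1,\quad x_-=-\ep.
\end{equation}
We inflate all these representations to $\K$. The supercuspidal representations of depth zero are the $\cind_{\G_y}^\G\sigma^{\eta^y}$, with $y\in\{0,1\}$ and $\sigma$ irreducible cuspidal \cite{MP96}.

\subsection{Positive-depth supercuspidal representations}\label{SS:pos}

Let $\T$ and $y$ be as above, and let $\phi$ be a character of $\T$ of depth $r>0$. Thus $r\in\Z$ if $\T$ is unramified, and $r\in\frac12+\Z$ otherwise. Put $s=r/2$. Choose any $\Gamma=X(u_0,v_0)\in kX_\T$ such that $\phi=\Psi_\Gamma$ on $\T_{s+}$. Then
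$$
\val(u_0)=-r-y,\qquad \val(v_0)=-r+y.
$$
The construction of J.~Adler \cite{Adler} and J.~K.~Yu \cite[\S\S4, 11]{Yu} produces a representation $\rho=\rho(\T,y,r,\phi)$ of $\T\G_{y,s}$ for which $\cind_{\T\G_{y,s}}^\G\rho$ is irreducible and supercuspidal of depth $r$. Every supercuspidal representation of positive depth is of this form \cite{Fintzen}. We use only three properties of $\rho$:
\begin{itemize}
\item[(Y1)] $Z\T_{0+}$ acts by $\phi$;
\item[(Y2)] $\G_{y,s+}$ acts by $\Psi_\Gamma$;
\item[(Y3)] $\deg\rho=q$ if $r$ is an even integer, and $\deg\rho=1$ otherwise.
\end{itemize}

These can be read off from the definition. Unless $r$ is an even integer, we have $\G_{y,s}=\G_{y,s+}$ and $\rho(tg)=\phi(t)\Psi_\Gamma(g)$. For even $r$, Yu writes $\T\G_{y,s}=\T J^1$ and $\G_{y,s+}=\T_{s+}J^1_+$, and sets $\rho(tj)=\phi(t)\tilde\phi(t,j)$. Here $\tilde\phi$ is a Heisenberg-Weil representation of $\T\ltimes J^1$ of degree $q$, on which $J^1_+$ acts by $\Psi_\Gamma$. The action of $\T$ in $\tilde\phi$ factors through its conjugation action on $J^1/J^1_+$, which is trivial on $Z\T_{0+}$.

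\subsection{Representations of $\SL_2(\R)$}\label{SS:Shalika}

Let $d\geq1$ be an integer. Put $m=\lrc{d/2}$ and $m'=\lrc{(d+1)/2}$, so that $m+m'=d+1$, and set
$$
\N_d=\G_{0,d/2}\cap\G_{1/2,d/2}=\mat{\U_m&\PP^m\\ \PP^{m'}&\U_m}\cap\G.
$$
This is a normal subgroup of $\I$ containing $\K_d$. Let $X=X(u,v)$ with $\val(v)>\val(u)=-d$. On $\N_d$, the entries $g_{21}$ and $g_{12}$ are additive modulo $\PP^{d+1}$ and $\PP^d$ respectively, so $\Psi_X$ is a character of $\N_d$. The centralizer of $X$ in $\K$ is
$$
T(X)=\left\{\left. t(a,b)=\mat{a&b\\ bu^{-1}v&a}\ \right|\ a,b\in\R,\ a^2-b^2u^{-1}v=1\right\}\subset\I.
$$
Suppose a character $\theta$ of $T(X)$ agrees with $\Psi_X$ on $T(X)\cap\N_d$. Then $\Psi_{\theta,X}(tg)=\theta(t)\Psi_X(g)$ is a character of $T(X)\N_d$, and we define
$$
\Sh_d(\theta,X)=\Ind_{T(X)\N_d}^\K\Psi_{\theta,X},\qquad D_d=\tfrac12(q^2-1)q^{d-1}.
$$
The following result is from \cite[\S4.2]{Shalika}. It is quoted without proof in \cite{Nevins2013}; we include the standard Clifford-theoretic argument for completeness.

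\begin{theorem}[Shalika]\label{T:Shalika}
The representation $\Sh_d(\theta,X)$ is irreducible, of depth $d$ and degree $D_d$. The characters of $\K_d$ occurring in it are the $\K$-conjugates of $\Psi_X$, and this conjugacy class determines the coset $u(\R^\times)^2$.
\end{theorem}

\begin{proof}
Put $H=T(X)\N_d$, and let $L$ be the lower triangular subgroup of $\I$. For $g\in\I$ we can write $g_{11}^2-u^{-1}vg_{12}^2=a^2$ with $a\in\R^\times$, and then $g\,t(g_{11}/a,g_{12}/a)^{-1}\in L$. Thus $\I=L\,T(X)$.

Suppose $l=\smat{a&0\\c&a^{-1}}\in L$ fixes the character $\Psi_X$ of $\N_d$. Using \eqref{E:conj}, evaluate on $n(b)$ for $b\in\PP^{m'}$, and on $h(z)$ for $z\in\U_m$. This gives $\Psi((a^2-1)ub)=1$ and $\Psi(acu(z-z^{-1}))=1$. Since $z-z^{-1}$ runs over $\PP^m$, we get $a\in\pm\U_m$ and $c\in\PP^{m'}$. So the stabilizer of $\Psi_X$ in $L$ is $Z(L\cap\N_d)$, its stabilizer in $\I$ is $H$, and
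$$
[\K:H]=(q+1)[L:Z(L\cap\N_d)]=(q+1)\cdot\tfrac12(q-1)q^{m-1}\cdot q^{m'-1}=D_d.
$$

Now suppose $g\in\K$ intertwines $\Psi_{\theta,X}$. Then $\Psi_{X^g}=\Psi_X$ on the normal subgroup $\K_d$. Evaluating on $U\cap\K_d$ gives $g_{21}\in\PP$, by \eqref{E:conj}. Hence $g$ lies in $\I$, so it normalizes $\N_d$ and fixes $\Psi_X$; that is, $g\in H$. Mackey's criterion gives irreducibility.

Since $\K_d$ is normal, it acts on the induced representation through the characters $\Psi_{X^g}$, $g\in\K$. These are trivial on $\K_{d+1}$. For $c\in\PP^d$ we have $\Psi_{X^g}(n(c))=\Psi(g_{11}^2uc)$. The nontrivial characters of this form determine both the depth and the coset $u(\R^\times)^2$.
\end{proof}

\section{Restriction to $\K$}\label{S:restriction}

\subsection{Spheres in the tree}

Let $y\in\{0,\frac12,1\}$, let $\rho$ be a finite-dimensional smooth representation of an open subgroup $J$ of $\G_y$, and put $\pi=\cind_J^\G\rho$. Mackey's formula \cite{Kutzko} reads
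$$
\Res_\K\pi\cong\bigoplus_{\mu\in\K\backslash\G/J}\pi_\mu,\qquad \pi_\mu=\Ind_{\K\cap J^\mu}^\K\rho^\mu.
$$
The distance from $0$ to $\mu\cdot y$ depends only on the double coset of $\mu$. Let $\pi[\delta]$ be the sum of the $\pi_\mu$ for which this distance is $\delta$. The distances that occur form the set
$$
\Delta(0)=\{0,2,4,\dots\},\quad \Delta(1)=\{1,3,5,\dots\}\quad\text{or}\quad \Delta(\tfrac12)=\{\tfrac12,\tfrac32,\tfrac52,\dots\}.
$$
Thus $\Res_\K\pi\cong\bigoplus_{\delta\in\Delta(y)}\pi[\delta]$, and if $y=0$ then $\pi[0]=\Ind_J^\K\rho$.

\begin{lemma}\label{L:sphere}
For every positive $\delta\in\Delta(y)$,
$$
\deg\pi[\delta]=(q+1)q^{\lrc{\delta}-1}\,[\G_y:J]\deg\rho.
$$
\end{lemma}

\begin{proof}
The degree of $\pi_\mu$ is $|\K\mu J/J|\deg\rho$, so we must count the cosets $gJ$ for which $g\cdot y$ is at distance $\delta$ from $0$. There are $(q+1)q^{\lrc{\delta}-1}$ points of the tree at that distance. All lie in the orbit of $y$, and each comes from $[\G_y:J]$ cosets.
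\end{proof}

\subsection{A criterion for the occurrence of a Shalika representation}

\begin{proposition}\label{P:criterion}
Let $X=X(u,v)$ with $\val(v)>\val(u)=-d<0$, and let $\theta$ be a character of $T(X)$. Let $\rho$ be a finite-dimensional smooth representation of a compact open subgroup $J$ of $\G$. Suppose that
\begin{itemize}
\item[(a)] $T(X)$ lies in $J$ and acts by $\theta$;
\item[(b)] $B\cap\N_d$ lies in $J$ and acts by $\Psi_X$;
\item[(c)] some vector $f\neq0$ satisfies $\rho(n(c))f=\Psi(uc)f$ whenever $n(c)\in J$.
\end{itemize}
Then $\Sh_d(\theta,X)$ is defined, and it occurs in $\Ind_{\K\cap J}^\K\rho$.
\end{proposition}

\begin{proof}
Let $g\in\N_d\cap J$. With $c=g_{21}/g_{11}$ we have $g=n(c)b$, where $n(c)\in\N_d$ and $b\in B\cap\N_d$. By (b), $b$ lies in $J$, and therefore so does $n(c)$. Now (b) and (c) give $\rho(g)f=\Psi_X(g)f$. Comparing with (a), we see that $\theta=\Psi_X$ on $T(X)\cap\N_d$, so $\Sh_d(\theta,X)$ is defined.

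Put $H=T(X)\N_d$. Since $T(X)\subset J$, we have $H\cap J=T(X)(\N_d\cap J)$, and this group acts on $f$ by $\Psi_{\theta,X}$. By Frobenius reciprocity, $\Psi_{\theta,X}$ occurs in $\Ind_{H\cap J}^H\rho$, which is a summand of $\Res_H\Ind_{\K\cap J}^\K\rho$. A second application gives a nonzero map from $\Sh_d(\theta,X)$ to $\Ind_{\K\cap J}^\K\rho$, and it is injective by Theorem~\ref{T:Shalika}.
\end{proof}

\section{Branching rules: depth-zero case}\label{S:zero}

For an integer $d\geq1$, the group $\K\cap\G_d=B\K_d$ consists of the $g\in\K$ with $g_{21}\in\PP^d$. It has index $(q+1)q^{d-1}$ in $\K$. We regard a character $\chi$ of $\kappa^\times$ as a character of $B\K_d$ through the entry $g_{11}$. Fix such a character $\tau$ with $\tau(-1)=-1$. For a character $\theta$ of $Z$, the representations of \cite[\S5]{Nevins2013} are
$$
\pi_d^\pm(\theta)=\Ind_{B\K_d}^\K\,\chi\,(\sigma_0^\pm)^{\eta^d},\qquad\text{where } \chi=\begin{cases}1&\text{if $\theta=\theta_0$,}\\ \tau&\text{otherwise.}\end{cases}
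$$
Note that $T(X(u,0))=ZU$. We extend $\theta$ to this group trivially on $U$.

\begin{proposition}\label{P:zero}
Let $d\geq1$. Let $\sigma$ be an irreducible cuspidal representation containing $n(c)\mapsto\Psi(xc)$, where $x\in\R^\times$, and let $\chi$ be a character of $\kappa^\times$. If $Z$ acts on $\chi\sigma^{\eta^d}$ by $\theta$, then $\Sh_d(\theta,X(x\p^{-d},0))$ occurs in $\Ind_{B\K_d}^\K\chi\sigma^{\eta^d}$. In particular, for either character $\theta$ of $Z$,
$$
\pi_d^+(\theta)\cong\Sh_d(\theta,X(-\p^{-d},0)),\qquad \pi_d^-(\theta)\cong\Sh_d(\theta,X(-\ep\p^{-d},0)),
$$
and these two representations are irreducible and inequivalent.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:criterion} with $J=B\K_d$, $\rho=\chi\sigma^{\eta^d}$ and $X=X(x\p^{-d},0)$. Both $U$ and $B\cap\N_d$ lie in $B\cap\G_{d,0+}$, on which $\rho$ and $\Psi_X$ are trivial. This gives (a) and (b). Next, $n(c)\in J$ exactly when $c\in\PP^d$, and then $\rho(n(c))=\sigma(n(\p^{-d}c))$. So (c) is our hypothesis on $\sigma$.

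The last assertion follows from \eqref{E:label} and Theorem~\ref{T:Shalika}, since $\pi_d^\pm(\theta)$ has degree $(q+1)q^{d-1}\cdot\frac12(q-1)=D_d$.
\end{proof}

\begin{theorem}[Branching rules in depth zero]\label{T:zero}
Suppose $\omega^2\neq1$, and let $\theta$ be the central character of $\sigma=\sigma(\omega)$. Then
\begin{align*}
\Res_\K\cind_\K^\G\sigma&\cong\sigma\oplus\bigoplus_{t\geq1}\left(\pi_{2t}^+(\theta)\oplus\pi_{2t}^-(\theta)\right),\\
\Res_\K\cind_{\K^\eta}^\G\sigma^\eta&\cong\bigoplus_{t\geq1}\left(\pi_{2t-1}^+(\theta)\oplus\pi_{2t-1}^-(\theta)\right).
\end{align*}
For the two remaining cuspidal representations,
\begin{align*}
\Res_\K\cind_\K^\G\sigma_0^\pm&\cong\sigma_0^\pm\oplus\bigoplus_{t\geq1}\pi_{2t}^\pm(\theta_0),\\
\Res_\K\cind_{\K^\eta}^\G(\sigma_0^\pm)^\eta&\cong\bigoplus_{t\geq1}\pi_{2t-1}^\pm(\theta_0).
\end{align*}
In each formula the summands are irreducible and pairwise inequivalent.
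\end{theorem}

\begin{proof}
Let $\sigma$ be any irreducible cuspidal representation, and let $\pi=\cind_{\G_y}^\G\sigma^{\eta^y}$ with $y\in\{0,1\}$. If $y=0$ then $\pi[0]=\sigma$. For positive $d=2t+y\in\Delta(y)$, the representation $\pi[d]$ contains $\pi_{\alpha^t}=\Ind_{B\K_d}^\K\sigma^{\eta^d}$, and it has degree $(q+1)q^{d-1}\deg\sigma$ by Lemma~\ref{L:sphere}.

If $\sigma=\sigma_0^\pm$, it follows that $\pi[d]=\pi_d^\pm(\theta_0)$. If $\sigma=\sigma(\omega)$, then Proposition~\ref{P:zero} applies with both $x=x_+$ and $x=x_-$. So $\pi[d]$ contains the inequivalent irreducible representations $\pi_d^+(\theta)$ and $\pi_d^-(\theta)$. As its degree is $2D_d$, it is their sum. Summands belonging to different $d$ have different depths.
\end{proof}

\section{Branching rules: positive depth case}\label{S:pos}

Fix $(\T,y,r,\phi)$, $\Gamma$ and $\rho$ as in Section~\ref{SS:pos}, and put $J=\T\G_{y,s}$ and $\pi=\cind_J^\G\rho$. Choose $a,b\in\R$ with $a^2-\ep b^2=\ep$, which is possible because units are norms from the unramified quadratic extension. Set $\ee=\smat{a&b\\b&\ep^{-1}a}\in\K$. Multiplying out gives $\ee X(1,\ep)=X(\ep,1)\ee$. The components of $\pi$ will be indexed by the set
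$$
M=\begin{cases}
\{\alpha^t,\ \alpha^t\ee\mid t>0\}&\text{if $y=0$,}\\
\{I\}\cup\{\alpha^t,\ \alpha^tw\mid t>0\}&\text{if $y=\frac12$,}\\
\{\alpha^t,\ \alpha^t\ee^\eta\mid t\geq0\}&\text{if $y=1$.}
\end{cases}
$$
We do not need to know that these represent double cosets. Since $\ee$ fixes $0$ and $\ee^\eta$ fixes $1$, each $\mu\in M$ moves $y$ to a point $\delta(\mu)>0$ of the apartment. Table~\ref{Table:mu} gives this point and the conjugate $\Gamma^\mu$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
$\mu$ & $\delta(\mu)=\mu\cdot y$ & $\Gamma^\mu$\\ \hline
$\alpha^t$ & $2t+y$ & $X(u_0\p^{-2t},\,v_0\p^{2t})$\\
$\alpha^t\ee$ or $\alpha^t\ee^\eta$ & $2t+y$ & $X(\ep u_0\p^{-2t},\,\ep^{-1}v_0\p^{2t})$\\
$\alpha^tw$ & $2t-y$ & $X(-v_0\p^{-2t},\,-u_0\p^{2t})$\\ \hline
\end{tabular}
\caption{The effect of $\mu\in M$ on $y$ and on $\Gamma=X(u_0,v_0)$.}\label{Table:mu}
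\end{center}
\end{table}

In every case,
\begin{equation}\label{E:vals}
\Gamma^\mu=X(u,v)\quad\text{with}\quad \val(u)=-r-\delta(\mu),\quad \val(v)=-r+\delta(\mu).
\end{equation}
If $\T$ is ramified, each positive $\delta\in\Delta(y)$ equals $\delta(\mu)$ for exactly one $\mu\in M$. If $\T$ is unramified, there are two such $\mu$, and their values of $u$ differ by the factor $\ep$.

\begin{proposition}\label{P:pos}
Let $\mu\in M$ and $d=r+\delta(\mu)$. Then $\Sh_d(\phi^\mu,\Gamma^\mu)$ is defined, and it occurs in $\pi_\mu$.
\end{proposition}

\begin{proof}
Write $\delta=\delta(\mu)$ and $X=\Gamma^\mu=X(u,v)$. We check the hypotheses of Proposition~\ref{P:criterion} for the representation $\rho^\mu$ of $J^\mu=\T^\mu\G_{\delta,s}$. By (Y1) and (Y2), the group $Z(\T^\mu\cap\G_{\delta,0+})$ acts by $\phi^\mu$, and $\G_{\delta,s+}$ acts by $\Psi_X$.

(a) Let $t(a,b)\in T(X)=\K\cap\T^\mu$. By \eqref{E:vals}, $\val(u^{-1}v)=2\delta>0$. Hence $a\in\pm\U_1$, $\val(b)>-\delta$ and $\val(bu^{-1}v)>\delta$. By \eqref{E:MP}, $t(a,b)\in Z(\T^\mu\cap\G_{\delta,0+})$.

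(b) Since $d/2>s$, we have $B\cap\N_d\subset\G_{\delta,s+}$.

(c) The elements $n(c)\in J^\mu$ form an abelian group, so they have a common eigenvector $f'$. Its eigencharacter is $n(c)\mapsto\Psi(u'c)$ for some $u'\in k$. If $\val(c)>s+\delta$, then $n(c)\in\G_{\delta,s+}$ and so $\Psi(u'c)=\Psi(uc)$. Therefore $\val(u'-u)\geq-s-\delta$, which by \eqref{E:vals} says that $u'/u\in\U_{\lrc{s}}$. Write $u'=a^2u$ with $a\in\U_{\lrc{s}}$. Then $h(a)\in\G_{\delta,s}\subset J^\mu$, and $f=\rho^\mu(h(a))^{-1}f'$ satisfies
$$
\rho^\mu(n(c))f=\Psi(u'a^{-2}c)f=\Psi(uc)f\qquad\text{whenever } n(c)\in J^\mu.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:index}
The number $[\G_y:J]\deg\rho$ equals $(q-1)q^r$ if $\T$ is unramified, and $\frac12(q-1)q^{r-1/2}$ if $\T$ is ramified.
\end{lemma}

\begin{proof}
The index $[\G_y:J]=[\G_y:\G_{y,s}]/[\T:\T_s]$ is the product, over $0\leq i<s$, of the ratios $[\G_{y,i}:\G_{y,i+}]/[\T_i:\T_{i+}]$ in Table~\ref{Table:orders}. For unramified $\T$ this is $q(q-1)\,q^{2(\lrc{s}-1)}$. Here $2\lrc{s}$ is $r$ or $r+1$ according as $r$ is even or odd, so (Y3) gives the result. For ramified $\T$ we get $\frac12(q-1)$ times one factor $q$ for each integer $2i$ with $0<2i<r$, and $\deg\rho=1$.
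\end{proof}

\begin{theorem}[Branching rules in positive depth]\label{T:pos}
Let $\pi=\cind_{\T\G_{y,s}}^\G\rho$, where $\rho=\rho(\T,y,r,\phi)$, and let $\Gamma$ represent $\phi$ on $\T_{s+}$. If $y=0$, then
$$
\Res_\K\pi\cong\Ind_{\T\G_{0,s}}^\K\rho\oplus\bigoplus_{t>0}\left(\Sh_{r+2t}(\phi^{\alpha^t},\Gamma^{\alpha^t})\oplus\Sh_{r+2t}(\phi^{\alpha^t\ee},\Gamma^{\alpha^t\ee})\right).
$$
If $y=\frac12$, then
$$
\Res_\K\pi\cong\Sh_{r+\frac12}(\phi,\Gamma)\oplus\bigoplus_{t>0}\left(\Sh_{r+\frac12+2t}(\phi^{\alpha^t},\Gamma^{\alpha^t})\oplus\Sh_{r-\frac12+2t}(\phi^{\alpha^tw},\Gamma^{\alpha^tw})\right).
$$
If $y=1$, then
$$
\Res_\K\pi\cong\bigoplus_{t\geq0}\left(\Sh_{r+2t+1}(\phi^{\alpha^t},\Gamma^{\alpha^t})\oplus\Sh_{r+2t+1}(\phi^{\alpha^t\ee^\eta},\Gamma^{\alpha^t\ee^\eta})\right).
$$
In each formula the summands are irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
Let $\delta\in\Delta(y)$ be positive, and put $d=r+\delta$. By Lemmas~\ref{L:sphere} and \ref{L:index}, the degree of $\pi[\delta]$ is $D_d$ if $\T$ is ramified and $2D_d$ if $\T$ is unramified. By Proposition~\ref{P:pos}, $\pi[\delta]$ contains $\Sh_d(\phi^\mu,\Gamma^\mu)$ for each $\mu\in M$ with $\delta(\mu)=\delta$. In the ramified case this is one irreducible representation of degree $D_d$. In the unramified case there are two, and they are inequivalent by Theorem~\ref{T:Shalika}, because their values of $u$ differ by $\ep$. In both cases they fill $\pi[\delta]$.

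There remains $\pi[0]=\Ind_J^\K\rho$, when $y=0$. It is irreducible because $\pi\cong\cind_\K^\G\pi[0]$ is irreducible. Its depth is at most $r$ by (Y2), while the components of $\pi[\delta]$ have depth $r+\delta$ for $\delta>0$. So no summand is repeated.
\end{proof}

The description of the individual Mackey components, which is the bulk of the work in \cite[\S\S4, 6]{Nevins2013}, now follows.

\begin{corollary}\label{C:Mackey}
For $\mu\in M$ and $d=r+\delta(\mu)$ we have $\pi_\mu\cong\Sh_d(\phi^\mu,\Gamma^\mu)$. The set $M$, together with $I$ when $y=0$, represents the double cosets $\K\backslash\G/J$.
\end{corollary}

\begin{proof}
Put $\delta=\delta(\mu)$. Since $\K_d\subset\G_{\delta,s+}$, this group acts on $\pi_\mu$ through $\K$-conjugates of $\Psi_{\Gamma^\mu}$. By Theorem~\ref{T:Shalika}, $\pi_\mu$ cannot contain the other summand of $\pi[\delta]$, if there is one. So the $\pi_\mu$ are exactly the summands found above, and there is no room for a further double coset.
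\end{proof}

\begin{remark}\label{R:missing}
For $y=1$, the arXiv version of \cite[Theorem 6.2]{Nevins2013} lists only $\Sh_{r+1}(\phi,\Gamma)$ in depth $r+1$. This cannot be complete, since $\pi[1]$ has degree $2D_{r+1}$. The omitted summand belongs to the double coset of $\ee^\eta$. The formula recorded in \cite[\S3.2]{Nevins2011} includes it and agrees with Theorem~\ref{T:pos}.
\end{remark}

\section{An intertwining result}\label{S:intertwining}

We close by recovering \cite[Corollary 7.7]{Nevins2013}, which compares the two families of branching rules. We do not revisit the finer comparisons made there for $r<d\leq2r$.

\begin{corollary}\label{C:tail}
Let $\mu\in M$, and suppose that $d=r+\delta(\mu)>2r$. Write $\Gamma^\mu=X(u,v)$, and let $\theta$ be the restriction of $\phi$ to $Z$. Then $\pi_\mu\cong\pi_d^\pm(\theta)$, where the sign is determined by $u\p^d\in x_\pm(\R^\times)^2$.
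\end{corollary}

\begin{proof}
Put $\delta=\delta(\mu)$, so that $\delta>r$. Both $U$ and $B\cap\N_d$ lie in $\G_{\delta,s+}$, and $\Psi_{\Gamma^\mu}$ is trivial on $B$ because $\val(v)=\delta-r>0$. So these two groups act trivially on $\rho^\mu$. Hence conditions (a) and (b) of Proposition~\ref{P:criterion} hold for $X(u,0)$ and $\theta$. Condition (c) does not involve $v$, and was checked in Proposition~\ref{P:pos}. Since $\pi_\mu$ is irreducible, $\pi_\mu\cong\Sh_d(\theta,X(u,0))$. Conjugation by $h(a)\in\K$ preserves $\theta$ and replaces $u$ with $a^2u$, so Proposition~\ref{P:zero} completes the proof.
\end{proof}

\end{document}
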